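\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\td}{\,\mathrm d}
\newcommand{\pro}{\mathfrak p}
\newcommand{\lina}{\mathbb A^h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\down}{\searrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\bigskip\noindent{\bfseries #1}\par\nopagebreak\smallskip}

\title{A short proof of the convergence of equilibria\\ for inhomogeneous rods}
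\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pawelczyk's theorem that, in the bending regime, stationary points of the energy of a thin, arbitrarily inhomogeneous elastic rod subconverge to stationary points of the $\Gamma$-limit. One family of test functions yields the exact balance of moments and shows that only the moment does work in the limit. Convexity of the linearized energy then identifies the moment as a subgradient of the $\Gamma$-limit. No correctors have to be identified. We also show that the expansion of the stress at the identity, on which the original proof relies, has to be counted among the hypotheses.
\end{abstract}

\section{Introduction}

The description of a thin rod by its curvature goes back to Bernoulli and Euler. Its derivation from three-dimensional nonlinear elasticity became possible with the rigidity estimate of Friesecke, James and M\"uller~\cite{FJM02}. For a homogeneous material, Mora and M\"uller~\cite{MM03} obtained the bending-torsion model as a $\Gamma$-limit. Since $\Gamma$-convergence concerns minimizers, other equilibria need a separate argument. This was given in~\cite{MMS07} for planar beams and in~\cite{MM08} for three-dimensional ones.

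For composites, the $\Gamma$-limit was found by Neukamm~\cite{N12} in the periodic case and by Marohni\'c and Vel\v ci\'c~\cite{MV16} in general. Convergence of equilibria was proved by Bukal, Pawelczyk and Vel\v ci\'c~\cite{BPV17} in the von K\'arm\'an regime, and by Pawelczyk~\cite{P17} in the bending regime. The purpose of this paper is a simpler proof of the latter result. We know of no proof of it other than the original one.

\medskip

Let $\Omega=(0,L)\times\omega$ be the rescaled rod, $h$ its thickness, and $\nabla_h=(\partial_1,\frac1h\partial_2,\frac1h\partial_3)$. For a load $g\in L^2((0,L),\R^3)$ and $y\in W^{1,2}(\Omega,\R^3)$ put
\[
 \cE^h(y)=\cI^h(y)-\int_\Omega g(x_1)\cdot y\td x,\qquad
 \cI^h(y)=\frac1{h^2}\int_\Omega W^h(x,\nabla_hy)\td x .
\]
The rod is clamped at $x_1=0$. Accordingly, $y$ is a \emph{stationary point} of $\cE^h$ if
\begin{equation}\label{eq:stat}
 \frac1{h^2}\int_\Omega DW^h(x,\nabla_hy):\nabla_h\psi\td x=\int_\Omega g\cdot\psi\td x
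\end{equation}
for all $\psi\in C^\infty(\overline\Omega,\R^3)$ vanishing on $\{0\}\times\omega$. The limiting configurations form the set
\[
 \cA=\{(y,d_2,d_3): R:=(y'\,|\,d_2\,|\,d_3)\in\cR\},\qquad \cR=W^{1,2}((0,L),\SO(3)),
\]
which we regard as a subset of $W^{2,2}\times W^{1,2}\times W^{1,2}$. Along a subsequence, $\cE^h$ has a $\Gamma$-limit (see Section~\ref{sec:gamma}), which on $\cA$ has the form
\begin{equation}\label{eq:E0}
 \cE^0(y,d_2,d_3)=\cI^0(R)-\int_0^Lg\cdot y\td x_1,\qquad
 \cI^0(R)=\int_0^LQ^0_1(x_1,R^TR')\td x_1 .
\end{equation}
An element of $\cA$ is \emph{clamped} if $y(0)=0$ and $R(0)=\id$. It is a \emph{stationary point} of $\cE^0$ if the derivative of $\cE^0$ vanishes there along every $C^1$-curve of clamped elements through it.

\begin{thm}[{\cite[Theorem 1.1]{P17}}]\label{thm:main}
Let $(W^h)$ be an admissible composite material in the sense of Section~\ref{sec:rod}, and let $g\in L^2((0,L),\R^3)$. Let $y^h\in W^{1,2}(\Omega,\R^3)$ be stationary points of $\cE^h$ with
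\[
 y^h(0,x_2,x_3)=(0,hx_2,hx_3)\qquad\text{and}\qquad\limsup_{h\down0}\cI^h(y^h)<\infty .
\]
Then there is $(\overline y,\overline d_2,\overline d_3)\in\cA$ such that, along a subsequence,
\[
 y^h\to\overline y\ \text{ in }W^{1,2}(\Omega,\R^3),\qquad
 \nabla_hy^h\to(\overline y'\,|\,\overline d_2\,|\,\overline d_3)\ \text{ in }L^2(\Omega,\R^{3\times3}).
\]
Moreover $\overline y(0)=0$, $\overline d_k(0)=e_k$ for $k=2,3$, and $(\overline y,\overline d_2,\overline d_3)$ is a stationary point of $\cE^0$.
\end{thm}

\begin{remark}
Our hypotheses are those used in the proof in~\cite{P17}. One of them, the expansion \ref{S4} of the stress, appears there (and in~\cite{BPV17}) as a consequence of the expansion \ref{S3} of the energy. That implication fails for densities that are merely differentiable, and Appendix~\ref{app:example} shows that the theorem itself is false without \ref{S4}. We therefore list it explicitly.
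\end{remark}

The proof in~\cite{P17} has two parts. The first, modelled on~\cite{MM08}, derives equations for the components of the moments of the stress and passes to the limit in their nonlinear terms. The second shows that the corrector of $y^h$ agrees, up to concentrations, with the relaxation sequence of~\cite{MV16,BPV17}. It uses Griso's decomposition, the orthogonality and equi-integrability of relaxation sequences, and a formula for the derivative of the relaxed energy.

We replace the first part by the single identity~\eqref{eq:key}, and the second by the convexity inequality in~\eqref{eq:convex}, applied to the equilibrium and to a recovery sequence of an arbitrary competitor. None of the tools just listed is needed, and neither is a formula for $Q_1^0$. Besides textbook analysis, we quote the rigidity estimate and the $\Gamma$-convergence theorem that defines $\cE^0$. The latter has no bearing on equilibria by itself: it also holds for the counterexample in Appendix~\ref{app:example}.

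Several ideas are borrowed. The ansatz~\eqref{eq:ansatz} and the use of compact moments together with a div-curl structure come from~\cite{MM08}. Concentrations are removed by truncation, as in~\cite{MM08,MV16,P17}. Testing with $\varphi\times y$ is the classical derivation of the balance of angular momentum~\cite{Ant05}. The comparison with recovery sequences is modelled on the convergence of subdifferentials of convex functionals~\cite{Att84} and on the method of oscillating test functions~\cite{MT97}.

\section{Preliminaries}

\subsection{Notation}
The cross-section $\omega\subset\R^2$ is a bounded, connected Lipschitz domain of area $1$ with $\int_\omega x_2=\int_\omega x_3=\int_\omega x_2x_3=0$. We write $x=(x_1,x')$, $\pro(x)=(0,x_2,x_3)$, $\iota(v)=v\otimes e_1$ and $A:B=\operatorname{tr}(A^TB)$. A prime on a function is the derivative in $x_1$, and $\|\cdot\|$ is the $L^2$-norm. The parameter $h\le\min\{1,L\}$ runs through a sequence tending to $0$. Subsequences are not relabeled, and $C$ does not depend on $h$.

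For $u$ defined on $\Omega$ let $\av u=\int_\omega u\td x'$ and $u^\circ=u-\av u$. Jensen's inequality and Poincar\'e's inequality on $\omega$ give
\begin{equation}\label{eq:poincare}
 \|\av u'\|\le\|\nabla_hu\|,\qquad\|u^\circ\|\le Ch\|\nabla_hu\| .
\end{equation}
For $R\in\cR$ we define $\kappa(R)\in L^2((0,L),\R^3)$ by $R^TR'v=\kappa(R)\times v$ for all $v\in\R^3$. We set $\widehat g(x_1)=\int_{x_1}^Lg$.

A sequence $(u^h)$ is \emph{$2$-equi-integrable} if $(|u^h|^2)$ is equi-integrable. For such a sequence,
\begin{equation}\label{eq:vitali}
 \int|u^h|\,|v^h|\to0\qquad\text{whenever $(v^h)$ is bounded in $L^2$ and $v^h\to0$ in measure.}
\end{equation}
To see this, split the domain at $|v^h|=\delta$ and use the Cauchy--Schwarz inequality on $\{|v^h|>\delta\}$. In particular, such a sequence $(v^h)$ converges weakly to $0$.

\subsection{The three-dimensional model}\label{sec:rod}
Fix $0<\alpha\le\beta$ and $M>0$. The class $\mathcal W(\alpha,\beta,M)$ consists of the differentiable functions $W:\R^{3\times3}\to[0,\infty)$ such that, for all $F\in\R^{3\times3}$ and $R\in\SO(3)$,
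\begin{enumerate}[label=(M\arabic*),itemsep=0pt]
\item\label{M1} $W(RF)=W(F)$,
\item\label{M2} $\alpha\dist^2(F,\SO(3))\le W(F)\le\beta\dist^2(F,\SO(3))$,
\item\label{M3} $|DW(F)|\le M(|F|+1)$.
\end{enumerate}
A family $(W^h)$ is an \emph{admissible composite material} if there are quadratic forms $Q^h(x,G)=\frac12\lina(x)G:G$, with $\lina(x)$ symmetric, and a monotone function $r:[0,\infty)\to[0,\infty]$ with $r(0+)=0$, such that for every $h$, almost every $x$ and all $G$,
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item\label{S1} $W^h$ is a Borel function on $\Omega\times\R^{3\times3}$,
\item\label{S2} $W^h(x,\cdot)\in\mathcal W(\alpha,\beta,M)$,
\item\label{S3} $|W^h(x,\id+G)-Q^h(x,G)|\le r(|G|)|G|^2$,
\item\label{S4} $|DW^h(x,\id+G)-\lina(x)G|\le r(|G|)|G|$.
\end{enumerate}
From now on we omit the argument $x$. We have
\begin{equation}\label{eq:growth}
 0\le Q^h(G)\le\beta|G|^2,\qquad|DW^h(\id+G)|\le C|G| .
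\end{equation}
The first bound follows from \ref{M2} and \ref{S3}. The second follows from \ref{S4} for small $G$ and from \ref{M3} otherwise.

\begin{lemma}\label{lem:lin}
If $(G^h)$ and $(H^h)$ are bounded in $L^2(\Omega)$ and $G^h-H^h\to0$ in measure, then
\[
 h^{-2}W^h(\id+hG^h)-Q^h(H^h)\to0,\qquad h^{-1}DW^h(\id+hG^h)-\lina H^h\to0\qquad\text{in measure.}
\]
\end{lemma}
\begin{proof}
Let $k\ge1$. Where $|G^h|+|H^h|\le k$, both differences are bounded by $k^2r(hk)+2\beta k|G^h-H^h|$. The remaining set has measure at most $C/k^2$.
\end{proof}

For $R\in\cR$ and $z\in W^{1,2}(\Omega,\R^3)$ consider the deformation
\begin{equation}\label{eq:ansatz}
 Y^h[R,z]=\int_0^{x_1}Re_1\td s+hR\pro+hz .
\end{equation}
Differentiation gives
\begin{equation}\label{eq:strain}
 \nabla_hY^h[R,z]=R(\id+hG),\qquad G=\iota(\kappa(R)\times\pro)+R^T\nabla_hz .
\end{equation}
We call $G$ the \emph{strain}. By \ref{M1}, the energy density of $Y^h[R,z]$ is $W^h(\id+hG)$.

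The next two propositions are standard; see \cite[Proposition 4.1]{MM08} for the first and \cite{FMP98,BF02,BZ07} for the second. Both are proved in Appendix~\ref{app:tools}.

\begin{prop}\label{prop:rig}
If $\cI^h(y^h)\le C$, then $y^h=Y^h[R^h,z^h]$ with $R^h\in\cR$, $z^h\in W^{1,2}(\Omega,\R^3)$ and $\|(R^h)'\|+\|\nabla_hz^h\|\le C$.
\end{prop}

The strains $G^h$ of $y^h$ are then bounded in $L^2$. Along a subsequence, $R^h$ converges weakly in $W^{1,2}$ to some $R\in\cR$, and hence
\begin{equation}\label{eq:conv}
 R^h\to R\ \text{ uniformly},\qquad\kappa(R^h)\weakly\kappa(R)\ \text{ in }L^2,\qquad\nabla_hy^h\to R\ \text{ in }L^2 .
\end{equation}

\begin{prop}\label{prop:trunc}
Let $a^h\in L^2((0,L),\R^3)$ and $z^h\in W^{1,2}(\Omega,\R^3)$ satisfy $\|a^h\|+\|\nabla_hz^h\|\le C$. Along a subsequence there are $b^h$ and $w^h$ in the same spaces such that $(b^h)$ and $(\nabla_hw^h)$ are $2$-equi-integrable, and $a^h-b^h\to0$ and $\nabla_hz^h-\nabla_hw^h\to0$ in measure.
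\end{prop}

\subsection{The $\Gamma$-limit}\label{sec:gamma}
The functional in~\eqref{eq:E0} is provided by the theorem of Marohni\'c and Vel\v ci\'c~\cite{MV16}, which needs only \ref{S1}--\ref{S3}. It states that every sequence $h\down0$ has a subsequence along which $\cI^h$ $\Gamma$-converges to a functional $\cI^0$ of the form~\eqref{eq:E0}. Here $Q_1^0$ is measurable, $Q_1^0(x_1,\cdot)$ is a quadratic form on skew matrices, and $C^{-1}|A|^2\le Q_1^0(x_1,A)\le C|A|^2$. The convergence means that for every $R\in\cR$:
\begin{enumerate}[label=($\Gamma$\arabic*),itemsep=0pt]
\item\label{G1} if $\nabla_hy^h\to R$ in $L^2$, then $\liminf\cI^h(y^h)\ge\cI^0(R)$;
\item\label{G2} there are $y^h$ with $\nabla_hy^h\to R$ in $L^2$ and $\cI^h(y^h)\to\cI^0(R)$.
\end{enumerate}
No boundary conditions are imposed here. We fix such a subsequence. Both properties pass to further subsequences.

We say that $(H^h)$ is a \emph{regular strain sequence for $R\in\cR$} if
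\begin{equation}\label{eq:regular}
 H^h=\iota(b^h\times\pro)+R^T\nabla_hw^h ,
\end{equation}
where $b^h\weakly\kappa(R)$ in $L^2((0,L),\R^3)$, $w^h\in W^{1,2}(\Omega,\R^3)$, and $(b^h)$ and $(\nabla_hw^h)$ are $2$-equi-integrable.

\begin{lemma}\label{lem:regular}
Let $y^h=Y^h[R^h,z^h]$ be as in Proposition~\ref{prop:rig}, with strains $G^h$, and assume~\eqref{eq:conv}. Along a subsequence there is a regular strain sequence $(H^h)$ for $R$ such that $G^h-H^h\to0$ in measure and
\begin{equation}\label{eq:sandwich}
 \cI^0(R)-o(1)\le\int_\Omega Q^h(H^h)\td x\le\cI^h(y^h)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:trunc} to $\kappa(R^h)$ and $z^h$, and define $H^h$ by~\eqref{eq:regular}. By \eqref{eq:vitali}, \eqref{eq:strain} and \eqref{eq:conv}, we have $b^h\weakly\kappa(R)$ and $G^h-H^h\to0$ in measure. The functions $q^h=Q^h(H^h)$ are equi-integrable.

For the upper bound, note that $(q^h-h^{-2}W^h(\id+hG^h))^+$ is at most $q^h$ and tends to $0$ in measure by Lemma~\ref{lem:lin}. By Vitali's theorem it tends to $0$ in $L^1$.

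For the lower bound, let $\widehat R^h\in\cR$ solve the linear initial value problem $\kappa(\widehat R^h)=b^h$, $\widehat R^h(0)=R(0)$. This sequence is bounded in $W^{1,2}$, and each weak limit point solves the same initial value problem as $R$. Hence $\widehat R^h\to R$ uniformly. By~\eqref{eq:strain}, the strains $\widehat G^h$ of $\widehat y^h=Y^h[\widehat R^h,w^h]$ are $2$-equi-integrable, $\widehat G^h-H^h\to0$ in $L^2$, and $\nabla_h\widehat y^h\to R$ in $L^2$. Since $h^{-2}W^h(\id+h\widehat G^h)\le\beta|\widehat G^h|^2$, Lemma~\ref{lem:lin} and Vitali's theorem give $\cI^h(\widehat y^h)=\int_\Omega q^h+o(1)$. Now use \ref{G1}.
\end{proof}

\subsection{The limit Euler--Lagrange equation}
Stationarity will be verified in the following form.

\begin{lemma}\label{lem:EL}
Let $(y,d_2,d_3)\in\cA$ be clamped, let $R=(y'\,|\,d_2\,|\,d_3)$, and put
\begin{equation}\label{eq:mu}
 \mu(x_1)=\int_{x_1}^LRe_1\times\widehat g\td s,\qquad m=R^T\mu .
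\end{equation}
Then $(y,d_2,d_3)$ is a stationary point of $\cE^0$, provided that
\begin{equation}\label{eq:subgrad}
 \cI^0(\widetilde R)-\cI^0(R)\ge\int_0^Lm\cdot\big(\kappa(\widetilde R)-\kappa(R)\big)\td x_1\qquad\text{for all }\widetilde R\in\cR .
\end{equation}
\end{lemma}
\begin{proof}
Take a $C^1$-curve of clamped elements through $(y,d_2,d_3)$, with rotations $R_\eps$, and let a dot denote the derivative at $\eps=0$. Then $\dot R=\Phi R$ with $\Phi v=\varphi\times v$, where $\varphi\in W^{1,2}((0,L),\R^3)$ and $\varphi(0)=0$. The derivative of $R_\eps^TR_\eps'$ is $(\Phi R)^TR'+R^T(\Phi R)'=R^T\Phi'R$, so that of $\kappa(R_\eps)$ is $R^T\varphi'$. The function $\eps\mapsto\cI^0(R_\eps)-\int_0^Lm\cdot\kappa(R_\eps)$ is differentiable, and by~\eqref{eq:subgrad} it is minimal at $0$. Integrating by parts twice, we find
\[
 \frac{\mathrm d}{\mathrm d\eps}\cI^0(R_\eps)\Big|_{\eps=0}=\int_0^L\mu\cdot\varphi'=\int_0^L\widehat g\cdot(\varphi\times Re_1)=\int_0^L\widehat g\cdot\dot y'=\int_0^Lg\cdot\dot y .\qedhere
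\]
\end{proof}

\section{Proof of the main theorem}

Let $(y^h)$ be as in Theorem~\ref{thm:main}. By Proposition~\ref{prop:rig} we may write $y^h=Y^h[R^h,z^h]$, with strains $G^h$, and assume~\eqref{eq:conv}. Put $\overline y=\int_0^{x_1}Re_1$ and $\overline d_k=Re_k$, and define $\mu$ and $m$ by~\eqref{eq:mu}.

\step{Compactness}
By~\eqref{eq:conv}, $\nabla y^h\to\nabla\overline y$ in $L^2$. Since $y^h=h\pro$ on $\{0\}\times\omega$, Poincar\'e's inequality gives $y^h\to\overline y$ in $W^{1,2}$. Next, \eqref{eq:ansatz} and \eqref{eq:poincare} yield
\begin{equation}\label{eq:arm}
 h^{-1}(y^h)^\circ=R^h\pro+(z^h)^\circ,\qquad\|(z^h)^\circ\|\le Ch .
\end{equation}
The right-hand side is bounded in $W^{1,2}(\Omega)$, so it converges weakly there to $R\pro$. The trace of the left-hand side on $\{0\}\times\omega$ is $\pro$. Hence $R(0)\pro=\pro$ on $\omega$, that is, $\overline d_k(0)=e_k$ for $k=2,3$. The limit is therefore clamped, and by Lemma~\ref{lem:EL} it remains to prove~\eqref{eq:subgrad}.

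\step{Testing the Euler--Lagrange equation}
Define the stresses
\[
 E^h=h^{-1}DW^h(\id+hG^h),\qquad S^h=h^{-1}DW^h(\nabla_hy^h)=R^hE^h ,
\]
where the last equality comes from \ref{M1}. They are bounded in $L^2$ by~\eqref{eq:growth}. By~\eqref{eq:stat} and density, $\int_\Omega S^h:\nabla_h\psi=h\int_\Omega g\cdot\psi$ for every $\psi\in W^{1,2}(\Omega,\R^3)$ vanishing on $\{0\}\times\omega$.

Given $u\in W^{1,2}(\Omega,\R^3)$ and a Lipschitz map $P:[0,L]\to\R^{3\times3}$ with $P(0)=0$, we choose
\[
 \psi=Pu^\circ+\int_0^{x_1}P\av u'\td s,\qquad\text{for which}\qquad\nabla_h\psi=P\nabla_hu+\iota(P'u^\circ).
\]
Since $g$ depends only on $x_1$ and $\av{u^\circ}=0$, we obtain
\begin{equation}\label{eq:key}
 \int_\Omega S^h:P\nabla_hu\td x+\int_\Omega S^he_1\cdot P'u^\circ\td x=h\int_0^L\widehat g\cdot P\av u'\td x_1 .
\end{equation}
This is the only consequence of stationarity that we use.

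\step{The balance of moments}
In~\eqref{eq:key} take $u=y^h$ and $Pv=\varphi\times v$, where $\varphi$ is Lipschitz and $\varphi(0)=0$. The first integrand vanishes, because $DW^h(F):PF=\frac{\mathrm d}{\mathrm dt}W^h(e^{tP}F)|_{t=0}=0$ by \ref{M1}. After division by $h$ we are left with
\[
 \int_0^L\varphi'\cdot\mu^h\td x_1=\int_0^L\varphi\cdot\big(\av{y^h}'\times\widehat g\big)\td x_1,\qquad\mu^h:=\big\langle h^{-1}(y^h)^\circ\times S^he_1\big\rangle .
\]
As $\varphi'\in L^\infty$ is arbitrary, $\mu^h(x_1)=\int_{x_1}^L\av{y^h}'\times\widehat g$ almost everywhere. Thus $\mu^h\to\mu$ in $L^\infty$. Now let $m^h=\av{\pro\times E^he_1}$. By~\eqref{eq:arm},
\[
 \mu^h-R^hm^h=\av{(z^h)^\circ\times S^he_1}=O(h)\quad\text{in }L^1 .
\]
Consequently
\begin{equation}\label{eq:moment}
 m^h\to m\ \text{ in }L^1,\qquad\|m^h\|\le C .
\end{equation}

\step{The work of the stress}
\begin{lemma}\label{lem:work}
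If $(\widetilde H^h)$ is a regular strain sequence for some $\widetilde R\in\cR$, then
\[
 \int_\Omega E^h:\widetilde H^h\td x\to\int_0^Lm\cdot\kappa(\widetilde R)\td x_1 .
\]
\end{lemma}
\begin{proof}
Writing $\widetilde H^h=\iota(b^h\times\pro)+\widetilde R^T\nabla_hw^h$, we have
\[
 \int_\Omega E^h:\widetilde H^h\td x=\int_0^Lm^h\cdot b^h\td x_1+\int_\Omega S^h:R^h\widetilde R^T\nabla_hw^h\td x .
\]
The first term tends to $\int_0^Lm\cdot\kappa(\widetilde R)$, by \eqref{eq:moment}, \eqref{eq:vitali} and $b^h\weakly\kappa(\widetilde R)$.

For the second term, fix a small $\delta>0$ and a smooth $P$ with $P(0)=0$, $|P|\le3$, and $|P-R\widetilde R^T|\le\delta$ on $[\delta,L]$. By \eqref{eq:key} with $u=w^h$ and by \eqref{eq:poincare}, $\int_\Omega S^h:P\nabla_hw^h\to0$. Since $R^h\to R$ uniformly, it follows that
\[
 \limsup_{h\down0}\Big|\int_\Omega S^h:R^h\widetilde R^T\nabla_hw^h\td x\Big|\le C\delta+C\sup_h\|\nabla_hw^h\|_{L^2((0,\delta)\times\omega)} ,
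\]
with $C$ independent of $\delta$. By $2$-equi-integrability, the right-hand side tends to $0$ with $\delta$.
\end{proof}

\step{Identification of the limit}
Fix $\widetilde R\in\cR$ and a recovery sequence $(\widetilde y^h)$ for it, as in \ref{G2}. Apply Proposition~\ref{prop:rig} to $(\widetilde y^h)$, and then Lemma~\ref{lem:regular} to both $(y^h)$ and $(\widetilde y^h)$. Along a further subsequence we obtain regular strain sequences $(H^h)$ for $R$ and $(\widetilde H^h)$ for $\widetilde R$.

The sequence $E^h-\lina H^h$ is bounded in $L^2$ and tends to $0$ in measure by Lemma~\ref{lem:lin}, while $\widetilde H^h-H^h$ is $2$-equi-integrable. We use in turn \eqref{eq:sandwich} with \ref{G2}, the convexity of $Q^h$, \eqref{eq:vitali}, and Lemma~\ref{lem:work} for both sequences:
\begin{equation}\label{eq:convex}
\begin{aligned}
 \cI^0(\widetilde R)-\cI^0(R)
 &\ge\int_\Omega\big(Q^h(\widetilde H^h)-Q^h(H^h)\big)\td x+o(1)\\
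 &\ge\int_\Omega\lina H^h:(\widetilde H^h-H^h)\td x+o(1)\\
 &=\int_\Omega E^h:(\widetilde H^h-H^h)\td x+o(1)\\
 &=\int_0^Lm\cdot\big(\kappa(\widetilde R)-\kappa(R)\big)\td x_1+o(1).
\end{aligned}
\end{equation}
Neither $R$ nor $m$ depends on the further subsequence. So \eqref{eq:subgrad} holds for every $\widetilde R\in\cR$, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
As in~\cite{P17}, one may allow $g\in L^2(\Omega,\R^3)$, with $\av g$ replacing $g$ in $\cE^0$ and in $\widehat g$. The right-hand side of~\eqref{eq:key} then gains the term $h\int_\Omega g\cdot Pu^\circ$. It is negligible in Lemma~\ref{lem:work}, and it adds $\int_{x_1}^L\av{(y^h)^\circ\times g}=O(h)$ to $\mu^h$.
\end{remark}

\appendix
\section{Rigidity and truncation}\label{app:tools}

\begin{proof}[Proof of Proposition~\ref{prop:rig}]
The rigidity estimate~\cite{FJM02} says the following. If $U\subset\R^3$ is a bounded, connected Lipschitz domain and $u\in W^{1,2}(U,\R^3)$, then there is $\overline R\in\SO(3)$ with $\|\nabla u-\overline R\|\le C(U)\|\dist(\nabla u,\SO(3))\|$. The constant is invariant under translations and dilations of $U$.

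Let $N=\lceil2L/h\rceil$, $\ell=L/N\in[h/3,h/2]$ and $t_j=j\ell$. For $0\le j\le N$ choose an interval $J_j\subset(0,L)$ of length $h$ containing $(t_{j-1},t_{j+1})\cap(0,L)$. The estimate on $J_j\times h\omega$ gives rotations $R_j$ with
\[
 \int_{J_j\times\omega}|\nabla_hy^h-R_j|^2\le C\eta_j,\qquad\eta_j:=\int_{J_j\times\omega}\dist^2(\nabla_hy^h,\SO(3)).
\]
The $J_j$ have bounded overlap, so $\sum_j\eta_j\le Ch^2$ by \ref{M2}. Since $(t_j,t_{j+1})\subset J_j\cap J_{j+1}$, we also have $\ell|R_{j+1}-R_j|^2\le C(\eta_j+\eta_{j+1})$.

On $[t_j,t_{j+1}]$ let $R^h$ run at constant speed along a shortest geodesic of $\SO(3)$ from $R_j$ to $R_{j+1}$. There $|R^h-R_j|+\ell|(R^h)'|\le C|R_{j+1}-R_j|$. Summation over $j$ yields $\|\nabla_hy^h-R^h\|+h\|(R^h)'\|\le Ch$. Define $z^h$ by $y^h=Y^h[R^h,z^h]$. Then \eqref{eq:strain} shows that $\|\nabla_hz^h\|\le C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trunc}]
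\emph{Choice of levels.} Let $f^h\ge0$ be bounded in $L^2(U)$, where $U$ has finite measure. We claim that along a subsequence there are $k_h\to\infty$ such that $(\min\{f^h,k_h\})$ is $2$-equi-integrable. By a diagonal argument we may assume that $\tau_k=\lim_h\int_U\min\{f^h,k\}^2$ exists for every $k\in\mathbb N$. Then $\tau_k\nearrow\tau<\infty$. Let $k_h\to\infty$ so slowly that $\int_U\min\{f^h,k_h\}^2\to\tau$. For fixed $k$, uniformly in measurable $B\subset U$,
\[
 \int_B\min\{f^h,k_h\}^2\le k^2|B|+\tau-\tau_k+o(1),
\]
which proves the claim. By Chebyshev's inequality, $|\{f^h>k_h\}|\to0$.

\emph{Functions of $x_1$.} Apply the claim to $f^h=|a^h|$ and take $b^h=a^h\chi_{\{|a^h|\le k_h\}}$. Truncating $\av{z^h}'$ in the same way and taking a primitive deals with the part $\av{z^h}$ of $z^h$.

\emph{The remainder.} By~\eqref{eq:poincare}, $v^h=(z^h)^\circ$ satisfies $\|\nabla_hv^h\|+h^{-1}\|v^h\|\le C$. Extend $v^h$ in $x_1$ by reflection and a fixed cut-off. Then extend it in $x'$ by a linear extension operator for $\omega$ that is bounded in both $L^2$ and $W^{1,2}$~\cite[Chapter VI]{St70}. The extension satisfies $\|\nabla_hv^h\|_{L^2(\R^3)}\le C$.

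For $u\in W^{1,2}(\R^3,\R^3)$, the maximal function $f$ of $|\nabla u|$ satisfies $\|f\|\le C\|\nabla u\|$ and, outside a null set,
\[
 |\nabla u|\le f,\qquad|u(x)-u(\xi)|\le C|x-\xi|\,(f(x)+f(\xi));
\]
see \cite{St70,H96}. So the restriction of $u$ to $\{f\le k\}$, less a null set, has a $Ck$-Lipschitz extension $u_k$. Almost everywhere on $\{f\le k\}$ we have $\nabla u_k=\nabla u$, and hence $|\nabla u_k|\le C\min\{f,k\}$ almost everywhere in $\R^3$.

Apply this to $u(x)=v^h(x_1,x'/h)$ and undo the change of variables. We obtain $f^h$, bounded in $L^2$, and Lipschitz maps $v^h_k$ with
\[
 |\nabla_hv^h_k|\le C\min\{f^h,k\},\qquad\nabla_hv^h_k=\nabla_hv^h\ \text{ a.e.\ on }\{f^h\le k\}.
\]
Choose $k=k_h$ by the claim, with $U=\Omega$. The sum of $v^h_{k_h}$ and the modification of $\av{z^h}$ is the required $w^h$.
\end{proof}

\section{The expansion of the stress cannot be omitted}\label{app:example}

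We construct densities that satisfy \ref{S1}--\ref{S3} and for which the conclusion of Theorem~\ref{thm:main} fails. Let $W_0$ be a smooth density satisfying \ref{M1}--\ref{M3}. For instance, interpolate between $\dist^2(F,\SO(3))$ near $\SO(3)$ and $1+|F|^2$ elsewhere, using a cut-off function of the distance.

Let $g=0$, fix a skew matrix $A\ne0$, and put $R(x_1)=e^{x_1A}$ and $y^h=Y^h[R,0]$. These deformations satisfy the boundary condition, and $t=t^h(x):=W_0(\nabla_hy^h(x))\le Ch^2\le\frac14$ for small $h$. Choose $\theta\in C_c^\infty((-1,1))$ with $|\theta|\le1$ and $\theta'(0)=1$. Define
\[
 W^h(x,F)=W_0(F)-t^2\,\theta\Big(\frac{W_0(F)-t}{t^2}\Big)\quad\text{if }t>0,\qquad W^h(x,F)=W_0(F)\quad\text{if }t=0 .
\]
Where the correction is nonzero, we have $W_0(F)\ge\frac34t$. Therefore
\[
 |W^h-W_0|\le\min\{\tfrac13W_0,\,2W_0^2\},\qquad|DW^h|\le(1+\sup|\theta'|)\,|DW_0| .
\]
So \ref{S1}--\ref{S3} hold with uniform constants and with the quadratic form of $W_0$, and $\cI^h(y^h)\le C$.

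By construction $DW^h(x,\nabla_hy^h(x))=0$ for all $x$, so every $y^h$ is stationary. Moreover $\nabla_hy^h\to R$. Along the clamped curve given by $R_\eps=e^{(1+\eps)x_1A}$, however, the limit energy equals $(1+\eps)^2\cI^0(R)$, and $\cI^0(R)>0$. The limit is therefore not stationary.

\end{document}
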